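\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}

\title{Interior Lipschitz Regularity in Homogenization of\\ Nonstationary Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipschitz estimates that are uniform in the size of the microstructure are known for elliptic systems, parabolic systems and stationary Stokes systems. For nonstationary Stokes systems the usual proofs break down, because local solutions have no regularity in time. We prove the interior Lipschitz estimate for coefficients that are periodic in space, or are a finite range function of independent variables attached to the spatial lattice. The dependence on time is only measurable, and nothing is assumed on the pressure. We also obtain uniform gradient bounds for bounded Navier--Stokes flows and uniform $L^s$ estimates for the gradient and the pressure. A counterexample shows that the Lipschitz estimate fails in general stationary ergodic media, in contrast with the elliptic and parabolic theories.
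\end{abstract}

\section{Introduction}

We study the interior regularity of the system
\begin{equation}\label{S}
u_t-\dv\big(A(x,t)\nabla u\big)+\nabla p=\dv F,\qquad \dv u=0\qquad\text{in }Q_R=B_R\times I_R,
\end{equation}
where $B_R\subset\R^n$, $n\ge2$, $I_R=(-R^2,0)$, and $A$ oscillates on a scale much smaller than $R$. The coefficient $A(x,t)$ is a linear map on $n\times n$ matrices, measurable in $(x,t)$, and it always satisfies

\medskip\noindent
{\bf(H)} Ellipticity: $|AM|\le\lambda^{-1}|M|$ and $AM:M\ge\lambda|M|^2$ for some $\lambda\in(0,1]$ and all matrices $M$.

\medskip\noindent
Given $F\in L^2(Q_R)$, a \emph{solution} is a divergence free field $u\in L^\infty(I_R;L^2(B_R))\cap L^2(I_R;H^1(B_R))$ such that $\iint -u\cdot\psi_t+(A\nabla u+F):\nabla\psi=0$ for all divergence free $\psi\in C_c^\infty(Q_R)$. Thus the pressure is only a distribution. The microstructure is described by

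\medskip\noindent
{\bf(S)} Spatial structure: there are independent, identically distributed variables $(\xi_j)_{j\in\Z^n}$ with values in any measurable space, an integer $d\ge0$ and a measurable map $\mathcal A$ such that
\[
A(x,t)=\mathcal A\big(x-j,\;t,\;(\xi_{j+i})_{|i|\le d}\big)\qquad\text{for }x\in j+[0,1)^n .
\]
If $\mathcal A$ does not depend on $\xi$, this says that $A$ is $\Z^n$-periodic in $x$. Random checkerboards and Poisson inclusions of bounded size are also covered. No periodicity, stationarity or mixing in time is required.

Uniform Lipschitz estimates were discovered by Avellaneda and Lin \cite{AL} for periodic elliptic systems. They were extended to random media by Armstrong and Smart \cite{AS} and by Gloria, Neukamm and Otto \cite{GNO}. For parabolic problems, Geng and Shen \cite{GS1,GS2} treated coefficients periodic in space and time. Armstrong, Bordas and Mourrat \cite{ABM} treated a finite range of dependence in space and time, and Bella, Chiarini and Fehrman \cite{BCF} treated stationary ergodic coefficients. For \emph{stationary} Stokes systems the periodic theory is due to Gu and Shen \cite{GuS}; see \cite{DG} for random suspensions and \cite{Wa} for Lam\'e--Stokes systems. For nonstationary flows there are qualitative homogenization theorems (e.g.\ \cite{Si}), and a localized limit theorem for oscillating transport noise \cite{Ag}. We know of no uniform Lipschitz estimate for \eqref{S}, even when $A$ is smooth, periodic and independent of time.

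The obstruction is Serrin's example \cite{Se}. If $A$ is the identity and $h$ is harmonic, then $\sigma(t)\nabla h(x)$ solves \eqref{S} with $F=0$ for every bounded $\sigma$. So bounded families of solutions are not compact in $L^2$. Moreover, the strain may vary faster than the microstructure relaxes, and then the usual two-scale expansion does not describe $\nabla u$. For coefficients that do not oscillate in space, R.~Dong, Li and Wang \cite{DLW} showed how to obtain Schauder estimates in the spatial variables despite this example. Interior $L^p$ estimates for such coefficients are in \cite{DP}. The constants in those results depend on the regularity of $A$ in $x$, and so are not uniform in homogenization.

Put
\[
\N(u,r)=\frac1r\sup_{t\in I_r}\Big(\fint_{B_r}|u-\bar u_{B_r}(t)|^2\Big)^{1/2},\qquad
\osc(F,r)=\Big(\fint_{Q_r}|F-\bar F_{B_r}(t)|^2\Big)^{1/2}.
\]
Let $\mathcal L$ be the class of fields $\ell(x,t)=a(t)+P(t)x$ with $a,P$ bounded and measurable, $\operatorname{tr}P=0$, and $P-P^T$ independent of $t$. These fields have an arbitrary strain and a constant vorticity. Our main results are as follows.

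\begin{theorem}\label{T1}
Assume (H) and (S). There are $\beta,C>0$ depending only on $n,\lambda,d$, and a random variable $\mathcal X\ge1$ with
\[
\mathbb P(\mathcal X>s)\le C\exp(-s^\beta/C),
\]
such that the following holds almost surely, for all $\mathcal X\le r\le R/2$ and all solutions $u$ of \eqref{S}.

(i) We have
\begin{equation}\label{Lip}
\N(u,r)+\Big(\fint_{Q_r}|\nabla u|^2\Big)^{1/2}\le C\Big(\N(u,R)+\int_r^R\osc(F,s)\frac{ds}{s}\Big).
\end{equation}

(ii) If $F=0$ and $0<\alpha<1$, there is $\ell\in\mathcal L$ such that
\[
\frac1r\Big(\fint_{Q_r}|u-\ell|^2\Big)^{1/2}\le C_\alpha\Big(\big(\tfrac rR\big)^\alpha+r^{-\beta}\Big)\N(u,R).
\]
If $A$ is deterministic and $\Z^n$-periodic in $x$, one can take $\mathcal X=1$.
\end{theorem}

\begin{theorem}\label{T2}
Let $A(x,y,t)$ satisfy (H), be $\Z^n$-periodic in $y$, and satisfy
\[
|A(x,y,t)-A(x',y',t)|\le M_0(|x-x'|+|y-y'|)^\sigma
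\]
for some $\sigma\in(0,1]$. Consider \eqref{S} with the coefficient $A(x,x/\varepsilon,t)$, $\varepsilon>0$. The following estimates hold with $C=C(n,\lambda,M_0,\sigma)$.

(i) Every solution in $Q_1$ satisfies $\|\nabla u\|_{L^\infty(Q_{1/2})}\le C\big(\N(u,1)+\sup_t[F(\cdot,t)]_{C^\sigma(B_1)}\big)$.

(ii) If $F=-u\otimes u$ (the Navier--Stokes system) and $|u|\le M_1$ in $Q_1$, then $\|\nabla u\|_{L^\infty(Q_{1/2})}\le C(M_1+M_1^2)$.

(iii) Let $A=A(y,t)$ and $1<s<\infty$. Let $F\in L^2\cap L^s(\R^{n+1})$ vanish for large negative $t$, and let $(u,p)$ be the finite energy solution in $\R^{n+1}$ that starts from rest. Then $\|\nabla u\|_{L^s}+\|p\|_{L^s}\le C_s\|F\|_{L^s}$, with $C_s$ depending also on $s$.
\end{theorem}

\begin{theorem}\label{T3}
There is a stationary ergodic random function $\mu:\R\to[\frac13,1]$ with the following property. Let $AM=\mu(x_n)M$ and $F=0$. Almost surely, for each $r>0$ there are radii $R_J\to\infty$ and solutions $u_J$ in $Q_{R_J}$ such that
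\[
\sup_J\N(u_J,R_J)<\infty\qquad\text{and}\qquad \operatorname*{ess\,inf}_{Q_r}|\nabla u_J|\to\infty .
\]
\end{theorem}

\begin{remark}
(i) The constants do not see the time dependence of $A$. So Theorem \ref{T2} covers $A(x/\varepsilon,t/\varepsilon')$ for all $\varepsilon,\varepsilon'>0$ at once.

(ii) A stress $\mathcal C(x,t)Du$, with $Du$ the symmetric gradient and $\mathcal C$ bounded and elliptic on symmetric matrices, is covered too. Since $\dv(\nabla u)^T=0$, one may use $AM=\mathcal CM^{\rm sym}-\frac\lambda2M^T$, which satisfies (H) with another constant.

(iii) By Serrin's example, the supremum in time on the right of \eqref{Lip} cannot be replaced by an $L^s$ average with $s<\infty$, and the strain of $\ell$ must depend on time. The local estimate fails at a no-slip boundary even for constant coefficients \cite{Ka}.

(iv) For elliptic and parabolic systems, stationarity and ergodicity suffice for large-scale regularity \cite{GNO,BCF}. Theorem \ref{T3} shows that \eqref{S} behaves differently, so some quantitative hypothesis such as (S) is needed. Our exponent $\beta$ is small, and we do not claim that it is optimal.
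\end{remark}

The guiding idea is taken from \cite{DLW}. At each scale the velocity is approximated by a polynomial in $x$ whose coefficients are merely bounded functions of $t$. Regularity in time is sought only for the curl, and the velocity is recovered from the curl on each time slice by elliptic estimates.

With oscillating coefficients the curl satisfies no closed equation, so this idea cannot be applied to $u$ itself. We split $u$ into a harmonic gradient, which is rough in time, and a remainder that has a time derivative. We then use oscillating test functions \cite{MT}, built from correctors of the \emph{adjoint} system, whose fluxes are averaged in space only. After mollification, the remainder solves a system with coefficients depending only on time, and the harmonic gradient appears in it as a source that is smooth in space. The scheme of \cite{DLW} applies to this system. The errors are summed over the scales as in \cite{AS}. In the random case the fluxes are controlled by Meyers' estimate and a variance inequality, a combination that goes back to \cite{NS,CN}.

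Section 2 collects the preliminary tools. Section 3 proves a deterministic estimate for the velocity at one point. In Section 4 we estimate the fluxes and prove Theorems \ref{T1} and \ref{T2}. Section 5 contains the counterexample.

\medskip\noindent{\bf Notations.}

$(\nabla u)_{ij}=\partial_ju_i$; $(\dv F)_i=\partial_jF_{ij}$; $\curl u=\nabla u-(\nabla u)^T$; $A^T$ is the adjoint of $A$.

$\bar u_{B}(t)=\fint_Bu(x,t)\,dx$; suprema are essential suprema.

$H^{-1}(B)$ is the dual of $H^1_0(B)$; $L^aX$ means $L^a$ in time with values in $X$.

$\|U\|_{*,1}=\sup_{t\in I_1}\|U(t)\|_{H^{-1}(B_1)}+\|U\|_{L^2(Q_1)}$; $\|U\|_{*,r}=\|r^{-1}U(rx,r^2t)\|_{*,1}$.

$\T=\R^n/4\Z^n$, and $B_1$ is regarded as a subset of $\T$.

Repeated $e$ is summed over the standard basis of the $n\times n$ matrices.

\section{Preliminary}

The first lemma is Wolf's local pressure decomposition \cite{Wo}.

\begin{lemma}\label{L1}
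Let $B$ be a ball, $I$ an interval and $G\in L^2(B\times I)$. Let $u\in L^\infty L^2\cap L^2H^1$ be divergence free, with $\iint-u\cdot\psi_t+G:\nabla\psi=0$ for all divergence free $\psi\in C_c^\infty(B\times I)$. Then $u=v+H$, where $H(\cdot,t)$ is the gradient of a harmonic function, and $v_t+\nabla q=\dv G$ in distributions. For a.e.\ $t$,
\[
\|q\|_{L^2(B)}\le C\|G\|_{L^2(B)},\qquad \|v\|_{H^j(B)}+\|H\|_{H^j(B)}\le C\|u\|_{H^j(B)}\quad(j=-1,0,1).
\]
Here $C$ depends only on $n$ and on positive upper and lower bounds for the radius.
\end{lemma}

\begin{proof}
For $f\in H^{-1}(B)$, let $z\in H^1_0(B)$ and $\Pi f\in L^2(B)$ solve $-\Delta z+\nabla\Pi f=f$, $\dv z=0$, $\int\Pi f=0$. Then $\|\Pi f\|_{H^{j+1}}\le C\|f\|_{H^j}$ for $j=-1,0,1$ \cite[Ch.~IV]{Ga}. Put $H=\nabla\Pi u$ and $q=\Pi\dv G$. We have $\Delta\Pi u=\dv u=0$. For $\vartheta\in C_c^\infty(I)$, the functional $f=\int(u\vartheta'+\vartheta\dv G)\,dt$ vanishes on divergence free test fields. Hence $f=\nabla\Pi f$, which is the equation for $v=u-H$.
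\end{proof}

Next is a Caccioppoli inequality without pressure (cf.\ \cite{Jin,DP}).

\begin{lemma}\label{L2}
If $u$ solves \eqref{S} in $Q_{\rho'}$ and $0<\rho<\rho'\le1$, then, with $C=C(n,\lambda,\rho,\rho')$,
\begin{align}
\|\nabla u\|_{L^2(Q_\rho)}&\le C\big(\|u\|_{L^2(Q_{\rho'})}+\|F\|_{L^2(Q_{\rho'})}\big),\label{C1}\\
\sup_{I_\rho}\|u\|_{L^2(B_\rho)}&\le C\big(\|u\|_{*,\rho'}+\|F\|_{L^2(Q_{\rho'})}\big).\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho\le s<s'\le\rho'$, and apply Lemma \ref{L1} in $Q_{s'}$ with $G=A\nabla u+F$. Test the equation of $v$ with $\zeta^2v$, where $\zeta$ is a parabolic cutoff between $Q_s$ and $Q_{s'}$. We use $\nabla v=\nabla u-\nabla H$ and $\dv(\zeta^2v)=2\zeta v\cdot\nabla\zeta$. Since $H$ is harmonic, $\|\zeta\nabla H\|_{L^2}\le C(s'-s)^{-1}\|H\|_{L^2}$. Young's inequality gives
\[
\sup_{I_s}\|v\|^2_{L^2(B_s)}+\|\nabla u\|^2_{L^2(Q_s)}\le\frac12\|\nabla u\|^2_{L^2(Q_{s'})}+\frac{C\|u\|^2_{L^2(Q_{\rho'})}}{(s'-s)^2}+C\|F\|^2_{L^2(Q_{\rho'})}.
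\]
The standard iteration in $s$ proves \eqref{C1}. Now take $s=\rho$ and $s'=(\rho+\rho')/2$. The same inequality bounds $v$, while $\|H(t)\|_{L^2(B_s)}\le C\|H(t)\|_{H^{-1}(B_{s'})}$ by harmonicity. This proves \eqref{C2}.
\end{proof}

The following lemma adapts the mechanism of \cite{DLW}. From now on $\kappa=n+4$.

\begin{lemma}\label{L3}
Let $\hat A(t)$ satisfy (H). Let $w$ be smooth and divergence free, with $w_t-\dv(\hat A\nabla w)+\nabla p=f$ in $Q_{1/2}$. Put $\Lambda=\|w\|_{*,1/2}+\|f\|_{L^2(I_{1/2};C^\kappa(B_{1/2}))}$. Then for $t,t'\in I_{1/4}$,
\[
\|w(t)\|_{C^2(B_{1/4})}\le C\Lambda,\qquad|\curl w(0,t)-\curl w(0,t')|\le C\Lambda|t-t'|^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $f=\dv F$ by integrating in $x_1$. The spatial derivatives of $w$ solve the differentiated system, so repeated use of \eqref{C1} gives $\|w\|_{L^2H^{\kappa+1}(Q_{1/3})}\le C\Lambda$. Taking the curl of the equation, we get $\|\partial_t\curl w\|_{L^2H^{\kappa-2}(Q_{1/3})}\le C\Lambda$. As $H^{\kappa-2}\subset C^2$, the norm of $\curl w$ in $C^{1/2}(I_{1/3};C^2(B_{1/3}))$ is at most $C\Lambda$. Finally, $\Delta w=\dv\curl w$ on each time slice, so
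\[
\|w(t)\|_{C^2(B_{1/4})}\le C\big(\|\curl w(t)\|_{C^2(B_{1/3})}+\|w(t)\|_{H^{-1}(B_{1/3})}\big).\qedhere
\]
\end{proof}

We also need an estimate of Meyers type \cite{Me} in a mixed norm.

\begin{lemma}\label{L4}
There is $s_0=s_0(n,\lambda)\in(\frac{2n}{n+2},2)$ with the following property. Let $A$ satisfy (H) on $\T\times I_1$ and let $f\in L^2$. The energy solution of
\[
z_t-\dv(A\nabla z)+\nabla\pi=\dv f,\quad\dv z=0,\quad z(\cdot,-1)=0,\quad\textstyle\int_\T\pi=0
\]
satisfies $\|\nabla z\|_{L^2L^s}+\|\pi\|_{L^2L^s}\le C\|f\|_{L^2L^s}$ for $s=s_0$ and $s=2$.
\end{lemma}

\begin{proof}
Let $\nu=\lambda^{-3}$, so that $|(A-\nu)M|\le\nu\sqrt{1-\lambda^4}\,|M|$. Let $\mathcal K$ be the map $f\mapsto\nu\nabla z$ for the problem with $A$ replaced by $\nu$. Its norm on $L^2L^2$ is at most $1$ by the energy identity. It is bounded on $L^2L^{3/2}$, by maximal regularity for the heat equation and the boundedness of the Helmholtz projection. By interpolation, its norm on $L^2L^s$ is at most $1+o(1)$ as $s\uparrow2$. For the given $A$ we have $\nu\nabla z=\mathcal K((A-\nu)\nabla z+f)$, and $\nabla z\in L^2L^2\subset L^2L^s$. So the first term on the right can be absorbed when $s$ is close to $2$. The bound for $\pi$ follows from $\Delta\pi=\dv\dv(A\nabla z+f)$.
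\end{proof}

We now define the correctors. Let $\tilde A$ satisfy (H) on $\T\times I_1$. For a constant matrix $e$, let $(\chi_e,\pi_e)$ be the energy solution of the backward problem
\begin{equation}\label{corr}
-\partial_t\chi_e=\dv\Sigma_e,\qquad \Sigma_e=\tilde A^T(e+\nabla\chi_e)-\pi_e\Id,\qquad\dv\chi_e=0,\qquad\chi_e(\cdot,0)=0,
\end{equation}
with $\int_\T\pi_e=0$. Put $\bar\Sigma_e(t)=\fint_\T\Sigma_e\,dx$, and define $\bar A(t)$ by $\bar A(t)^Te=\bar\Sigma_e(t)$. Set
\[
\D(\tilde A)=\Big(\sum_e\|\Sigma_e-\bar\Sigma_e\|^2_{L^2(I_1;H^{-1}(\T))}\Big)^{1/2}.
\]
For $\delta>0$, we say that $A$ is \emph{$\delta$-flat in $Q_r$} if $A(rx,r^2t)$ coincides in $Q_1$ with some such $\tilde A$ having $\D(\tilde A)\le\delta$.

The tensor $\bar A(t)$ need not be bounded or elliptic, but its short time averages are. Fix $0\le\omega\in C_c^\infty(0,1)$ with $\int\omega=1$, and put $\omega_\tau(t)=\tau^{-1}\omega(t/\tau)$.

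\begin{lemma}\label{L5}
Let $\D(\tilde A)\le\delta$ and $|e|=1$.

(i) $\|\nabla\chi_e\|_{L^2}+\|\Sigma_e\|_{L^2}+\|\bar A\|_{L^2(I_1)}\le C$ and $\|\chi_e\|_{L^2}\le C\delta^{1/3}$.

(ii) There is $c=c(n,\lambda)>0$ such that, if $\tau\le\frac18$ and $\tau^{-2}\delta^{2/3}\le c$, then $\hat A=\omega_\tau*\bar A$ satisfies (H) on $I_{1/2}$ with the constant $\lambda^3/2$.

(iii) If $\Sigma'_e$ is the flux of another coefficient $\tilde A'$, then for $s=s_0$ and $s=2$,
\[
\|\Sigma'_e-\Sigma_e\|_{L^2L^s}\le C\|(\tilde A'-\tilde A)^T(e+\nabla\chi_e)\|_{L^2L^s}.
\]
In particular $|\D(\tilde A')-\D(\tilde A)|\le C\|\tilde A'-\tilde A\|_{L^\infty}$.
\end{lemma}

\begin{proof}
(i) The first bound is Lemma \ref{L4} with time reversed. Integrating $-\partial_t\chi_e=\dv(\Sigma_e-\bar\Sigma_e)$ gives $\int_\T\chi_e=0$ and $\sup_t\|\chi_e\|_{H^{-2}}\le C\delta$. Now use $\|\chi_e\|_{L^2(\T)}\le C\|\chi_e\|_{H^{-2}}^{1/3}\|\chi_e\|_{H^1}^{2/3}$.

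(ii) Testing \eqref{corr} with $\chi_e$ gives
\[
\bar Ae:e=\fint_\T\tilde A(e+\nabla\chi_e):(e+\nabla\chi_e)-\frac12\frac{d}{dt}\fint_\T|\chi_e|^2 .
\]
Let $Y=\omega_\tau*\fint_\T|e+\nabla\chi_e|^2$, so that $Y\ge1$. By (i), $\hat Ae:e\ge\lambda Y-C\tau^{-2}\delta^{2/3}\ge\lambda Y/2$ if $c$ is small. Since $\pi_e$ has mean zero, $|\hat A^Te|\le\lambda^{-1}Y^{1/2}$. The two bounds give $Y^{1/2}\le2\lambda^{-2}$, and (ii) follows.

(iii) The difference of the correctors solves the backward problem with coefficient $(\tilde A')^T$ and source $\dv\big((\tilde A'-\tilde A)^T(e+\nabla\chi_e)\big)$. Apply Lemma \ref{L4}.
\end{proof}

\section{Pointwise estimates of velocity}

This section is deterministic. Its purpose is to prove the following theorem.

\begin{theorem}\label{T4}
There is $\gamma=\gamma(n)>0$ with the following property. Let $0<\alpha<1$ and $r_j=2^{-j}R$. Suppose that $A$ is $\delta_j$-flat in $Q_{r_j}$ for $0\le j\le J$, and let $u$ solve \eqref{S}. Then, with $C=C(n,\lambda,\alpha)$ and $\Gamma=\exp\big(C\sum_{j\le J}\delta_j^\gamma\big)$:

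(i) $\displaystyle \N(u,r_J/2)+\Big(\fint_{Q_{r_J/2}}|\nabla u|^2\Big)^{1/2}\le C\Gamma\Big(\N(u,R)+\sum_{j\le J}\osc(F,r_j)\Big)$.

(ii) If $F=0$, there is $\ell\in\mathcal L$ with
\[
\frac1{r_J}\Big(\fint_{Q_{r_J}}|u-\ell|^2\Big)^{1/2}\le C\Gamma\Big(2^{-\alpha J}+\max_{j\le J}\delta_j^\gamma\Big)\N(u,R).
\]

(iii) If $F=-u\otimes u$ and $R\|u\|_{L^\infty(Q_R)}\le1$, then (i) holds without the terms $\osc(F,r_j)$.
\end{theorem}

The theorem follows by iterating one lemma.

\begin{lemma}\label{L6}
There are $\gamma=\gamma(n)>0$, and constants $C_0\ge1$ and $\theta=2^{-i}\le\frac14$ depending only on $n,\lambda,\alpha$, with $\theta^\alpha\le\frac12$, such that the following holds. Let $A$ be $\delta$-flat in $Q_1$, let $u$ solve \eqref{S} in $Q_1$, and let $\ell=a+Px\in\mathcal L$. Put
\[
E=\|u-\ell\|_{*,1},\qquad b=\sup_{I_1}|P|,\qquad\phi=\osc(F,1).
\]
Then there is $\ell'=a'+P'x\in\mathcal L$, defined for $t\in I_\theta$, such that
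\begin{equation}\label{step}
\|u-\ell'\|_{*,\theta}\le\theta^\alpha E+C_0\delta^\gamma(E+b)+C_0\phi,\qquad
\sup_{I_\theta}|P'-P|\le C_0(E+\delta^\gamma b+\phi).
\end{equation}
\end{lemma}

\begin{proof}
A small constant $\delta_0(n,\lambda)\le1$ is fixed in Step 3, and $\theta$ is fixed in Step 4.

\emph{Step 0. Reductions.} If $\delta\ge\delta_0$, take $\ell'=\ell$ and use $\|u-\ell\|_{*,\theta}\le C(\theta)E$. So let $\delta<\delta_0$. Let $z$ be the Galerkin solution of \eqref{S} in $Q_1$ with $F$ replaced by $F-\bar F_{B_1}(t)$ and with zero initial and boundary values. Then $\sup_t\|z\|_{L^2(B_1)}\le C\phi$, and $u-z$ solves the homogeneous system. Replacing $u$ by $u-z$, we may assume $F=0$. Put $K=E+b$.

\emph{Step 1. Decomposition.} The field $\ell$ is the sum of a gradient and a field independent of $t$. So $U=u-\ell$ solves \eqref{S} with $F=AP$. By Lemma \ref{L2},
\[
\|\nabla u\|_{L^2(Q_{7/8})}+\sup_{I_{7/8}}\|U\|_{L^2(B_{7/8})}\le CK.
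\]
Lemma \ref{L1} in $Q_{7/8}$ gives $U=v+H$ with
\begin{equation}\label{veq}
v_t=\dv(A\nabla u-q\,\Id),\qquad\nabla u=\nabla v+\nabla H+P(t).
\end{equation}
Using the interior estimates for the harmonic field $H$, we have
\begin{align}
\|v\|_{*,7/8}+\sup_{I_{7/8}}\|H\|_{C^{\kappa+2}(B_{3/4})}&\le CE,\label{bE}\\
\|v\|_{L^\infty L^2}+\|v\|_{L^2H^1}+\|v_t\|_{L^2H^{-1}}+\|q\|_{L^2}&\le CK\quad\text{on }Q_{7/8}.\label{bK}
\end{align}

\emph{Step 2. Averaging of the stress.} Let $\chi_e,\Sigma_e,\bar A$ belong to the coefficient $\tilde A$ in the definition of flatness. We claim that for every vector field $\psi\in C_c^\infty(Q_{3/4})$,
\begin{equation}\label{avg}
\Big|\iint(A-\bar A)\nabla u:\nabla\psi\Big|\le C\delta^{1/3}K\big(\|\psi\|_{L^\infty C^3}+\|\nabla\psi_t\|_{L^\infty}\big).
\end{equation}
Write $\nabla\psi=\psi^ee$. Both $v$ and $\chi_e$ lie in $L^2H^1$ and have time derivatives in $L^2H^{-1}$. So we may differentiate $\int v\cdot\chi_e\psi^e\,dx$ and integrate in time. By \eqref{corr} and \eqref{veq},
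\[
0=\iint v\cdot\chi_e\,\psi^e_t-(A\nabla u-q\,\Id):\nabla(\chi_e\psi^e)+\Sigma_e:\nabla(v\psi^e).
\]
We have $\Id:\nabla\chi_e=0$. Since $\dv u=0$, we also have
\[
\psi^eA\nabla u:\nabla\chi_e=\psi^e\,\Sigma_e:\nabla u-A\nabla u:\nabla\psi .
\]
Inserting these and the second identity in \eqref{veq}, we obtain
\begin{align*}
\iint A\nabla u:\nabla\psi={}&\iint\Sigma_e:\big(\psi^e(\nabla H+P)-v\otimes\nabla\psi^e\big)\\
&+\iint(A\nabla u-q\,\Id):(\chi_e\otimes\nabla\psi^e)-\iint v\cdot\chi_e\,\psi_t^e .
\end{align*}
The last two integrals are bounded by the right side of \eqref{avg}, by \eqref{bK} and Lemma \ref{L5}(i). In the first integral on the right, the factor of $\Sigma_e$ has compact support and has norm at most $CK\|\psi\|_{L^\infty C^3}$ in $L^2H^1$. So replacing $\Sigma_e$ by $\bar\Sigma_e(t)$ costs at most $C\delta K\|\psi\|_{L^\infty C^3}$. After this replacement, an integration by parts in $x$ turns the integral into $\iint\bar A\nabla u:\nabla\psi$. This proves \eqref{avg}. No time derivative of $H$ or $P$ was used.

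\emph{Step 3. The mollified system.} Set
\[
m=n+\kappa+3,\qquad\gamma=\frac1{15(m+1)},\qquad\eta=\delta^\gamma,\qquad\tau=\eta^{2m+2}.
\]
Then $\eta^{-m}\tau^{1/2}=\delta^{1/3}\eta^{-m}\tau^{-2}=\eta$. Fix $\delta_0$ so small that $\eta\le\min\{\frac18,c\}$. Lemma \ref{L5}(ii) then applies to $\hat A=\omega_\tau*\bar A$.

Let $\varphi_\eta$ be a standard mollifier supported in $B_\eta$. Put $\Phi(x,t)=\varphi_\eta(x)\omega_\tau(t)$, $v^\eta=\varphi_\eta*v$ and $w=\Phi*v$. By \eqref{bK},
\[
\|v^\eta(t)-v^\eta(t')\|_{C^{\kappa+2}(B_{1/2})}\le C\eta^{-m}K|t-t'|^{1/2}.
\]
Hence
\begin{equation}\label{tm}
\|v^\eta(t-s)-w(t)\|_{C^{\kappa+2}(B_{1/2})}\le C\eta K\qquad(t\in I_{1/2},\ 0\le s\le\tau).
\end{equation}
Also $\|v-v^\eta\|_{*,1/2}\le C\eta K$, by the $L^\infty L^2$ and $L^2H^1$ bounds in \eqref{bK}. Therefore
\begin{equation}\label{vw}
\|v-w\|_{*,1/2}\le C\eta K .
\end{equation}

We convolve \eqref{veq} with $\Phi$ and note that $\dv(\bar A(t)P(t))=0$. In $Q_{1/2}$ we get
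\[
w_t-\dv(\hat A\nabla w)+\nabla(\Phi*q)=f_1+f_2+f_3,\qquad\dv w=0,
\]
where
\begin{gather*}
f_1=\dv\Phi*\big((A-\bar A)\nabla u\big),\qquad f_2=\dv\Phi*(\bar A\nabla H),\\
f_3(t)=\dv\int\omega_\tau(s)\bar A(t-s)\nabla\big(v^\eta(t-s)-w(t)\big)\,ds .
\end{gather*}
Apply \eqref{avg} to the reflected translates of $\Phi$ and of its spatial derivatives of order at most $\kappa$. This gives
\[
\|f_1\|_{L^\infty C^\kappa}\le C\delta^{1/3}\eta^{-m}\tau^{-2}K=C\eta K.
\]
Since $\|\bar A\|_{L^2}\le C$, the bounds \eqref{bE} and \eqref{tm} give $\|f_2\|_{L^2C^\kappa}\le CE$ and $\|f_3\|_{L^2C^\kappa}\le C\eta K$. Finally, $\|w\|_{*,1/2}\le CE$ by \eqref{bE}. So Lemma \ref{L3} applies to $w$ with $\Lambda\le C(E+\eta K)$.

\emph{Step 4. The new polynomial.} Let $h=w+H$. Then $\dv h=0$ and $\curl h=\curl w$. By Step 3 and \eqref{bE},
\[
\sup_{I_{1/4}}\|h\|_{C^2(B_{1/4})}\le C(E+\eta K).
\]
Define
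\[
\ell'=\ell+h(0,t)+\Big(\nabla h(0,t)-\tfrac12\curl w(0,t)+\tfrac12\curl w(0,0)\Big)x .
\]
Then $\ell'\in\mathcal L$, and the second bound in \eqref{step} holds. Taylor's formula in $x$ and the H\"older continuity of $\curl w$ in $t$ give
\[
|h-(\ell'-\ell)|\le C\theta^2(E+\eta K)\quad\text{in }Q_\theta.
\]
Since $u-\ell'=\big(h-(\ell'-\ell)\big)+(v-w)$, we conclude from \eqref{vw} that
\[
\|u-\ell'\|_{*,\theta}\le C\theta(E+\eta K)+C(\theta)\eta K,
\]
where the first constant does not depend on $\theta$. Choose $\theta=2^{-i}\le\frac14$ with $C\theta\le\theta^\alpha\le\frac12$. This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $k_*$ be the largest integer with $ik_*\le J$. For $k\le k_*$ put
\[
R_k=\theta^kR,\qquad\eta_k=\delta_{ik}^\gamma,\qquad\phi_k=\osc(F,R_k).
\]
Start from $\ell_0=\bar u_{B_R}(t)$ and apply Lemma \ref{L6} successively to $R_k^{-1}u(R_kx,R_k^2t)$. We obtain $\ell_k=a_k+P_kx\in\mathcal L$. The numbers $E_k=\|u-\ell_k\|_{*,R_k}$ and $b_k=\sup_{I_{R_k}}|P_k|$ satisfy $E_0\le C\N(u,R)$, $b_0=0$ and
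\begin{equation}\label{rec}
E_{k+1}\le\theta^\alpha E_k+C_0\eta_k(E_k+b_k)+C_0\phi_k,\qquad b_{k+1}\le b_k+C_0(E_k+\eta_kb_k+\phi_k).
\end{equation}
Let $N_k=b_k+2C_0E_k$. Since $\theta^\alpha\le\frac12$,
\begin{equation}\label{N}
N_{k+1}\le(1+C\eta_k)N_k+C\phi_k .
\end{equation}
Hence $N_k\le C\Gamma\big(\N(u,R)+\sum_{j<k}\phi_j\big)$.

The field $u-a_k(t)$ solves \eqref{S} with $F$ replaced by $F-\bar F_{B_{R_k}}(t)$, and $\|u-a_k\|_{*,R_k}\le CN_k$. Take $k=k_*$, so that $\theta R_k<r_J\le R_k$. By Lemma \ref{L2}, the left side of (i) is at most $C(N_k+\phi_k)$. This proves (i).

If $F=0$, the first inequality in \eqref{rec} gives
\[
E_k\le\theta^{\alpha k}E_0+C\Gamma\,\N(u,R)\max_{j<k}\eta_j .
\]
This proves (ii) with $\ell=\ell_{k_*}$.

In case (iii), let $M_1=\|u\|_{L^\infty}$. Then $|u\otimes u-\bar u_B\otimes\bar u_B|\le2M_1|u-\bar u_B|$ for $B=B_{R_k}$. Hence $\phi_k\le CM_1R_kN_k\le C\theta^kN_k$. So \eqref{N} becomes $N_{k+1}\le(1+C\eta_k+C\theta^k)N_k$, and we conclude as before.
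\end{proof}

\section{Estimates of fluxes}

In this section we verify flatness and prove Theorems \ref{T1} and \ref{T2}. A radius is called dyadic if it equals $2^j$ for an integer $j\ge0$.

\begin{lemma}\label{L7}
(i) If $A$ is $\Z^n$-periodic in $x$, then it is $C/r$-flat in $Q_r$ for every dyadic $r$.

(ii) Assume (S) and put $\beta_0=n(1/s_0-1/2)\in(0,1)$. For every dyadic $r\ge d+2$ there is a random coefficient $\tilde A_r$ on $\T\times I_1$, equal to $A(rx,r^2t)$ in $Q_1$, such that
\[
\mathbb P\big(\D(\tilde A_r)>Cr^{-\beta_0}+s\big)\le\exp(-s^2r^{2\beta_0}/C)\qquad(s>0).
\]
\end{lemma}

\begin{proof}
An $r^{-1}\Z^n$-periodic function $g$ on $\T$ with mean zero has no frequency below $2\pi r$. Hence
\begin{equation}\label{per}
\|g\|_{H^{-1}(\T)}\le Cr^{-1}\|g\|_{L^2(\T)}.
\end{equation}
In case (i) take $\tilde A=A(rx,r^2t)$. By uniqueness $\Sigma_e$ is $r^{-1}\Z^n$-periodic, so \eqref{per} and Lemma \ref{L5}(i) apply.

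For (ii), keep the variables $\xi_j$ with $j\in[-2r,2r)^n$ and extend them $4r\Z^n$-periodically. Form the coefficient in (S) from this array, rescale it by $(x,t)\mapsto(rx,r^2t)$, and call the result $\tilde A_r$. It equals $A(rx,r^2t)$ in $Q_1$ because $r\ge d+2$.

Let $X=(\Sigma_e-\bar\Sigma_e)_e$. We regard it as a random element of the Hilbert space $L^2(I_1;H^{-1}(\T))$, so that $\D(\tilde A_r)=\|X\|$. The law of $\tilde A_r$ is invariant under $r^{-1}\Z^n$. Hence $\mathbb EX$ is $r^{-1}\Z^n$-periodic, and $\|\mathbb EX\|\le C/r$ by \eqref{per}.

Let $X^{(j)}$ be obtained by replacing $\xi_j$ with any other value. This changes $\tilde A_r$ only in a set $D_j\times I_1$ with $|D_j|\le Cr^{-n}$. The sets $D_j$ have overlap bounded in terms of $n$ and $d$. We have $L^{s_0}(\T)\subset H^{-1}(\T)$. So Lemma \ref{L5}(iii) and H\"older's inequality in $x$ give
\[
\|X-X^{(j)}\|^2\le Cr^{-2\beta_0}\sum_e\|e+\nabla\chi_e\|^2_{L^2(D_j\times I_1)} ,
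\]
where $\chi_e$ is the corrector of the unchanged coefficient. Summing over $j$, we find the deterministic bound
\begin{equation}\label{sens}
\sum_j\|X-X^{(j)}\|^2\le Cr^{-2\beta_0}.
\end{equation}
Now take the replacements to be independent copies. The Efron--Stein inequality, applied in an orthonormal basis, gives $\mathbb E\|X-\mathbb EX\|^2\le Cr^{-2\beta_0}$. Thus $\mathbb E\|X\|\le Cr^{-\beta_0}$.

Finally we use \cite[Corollary 3]{BLM}. It states that if $Z$ is a function of finitely many independent variables $\xi_j$, and $\sum_j\mathbb E[(Z-Z^{(j)})_+^2\mid\xi]\le V$ almost surely for a constant $V$, then $\mathbb P(Z>\mathbb EZ+s)\le e^{-s^2/(4V)}$. By \eqref{sens} this applies to $Z=\|X\|$ with $V=Cr^{-2\beta_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L7}(ii) there is a dyadic $r_*=r_*(n,\lambda,d)$ such that
\[
\mathbb P\big(\D(\tilde A_\rho)>\rho^{-\beta_0/2}\big)\le\exp(-\rho^{\beta_0}/C)\qquad\text{for dyadic }\rho\ge r_*.
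\]
Let $\mathcal X$ be the least dyadic radius, not smaller than $r_*$, such that $\D(\tilde A_\rho)\le\rho^{-\beta_0/2}$ for all dyadic $\rho\ge\mathcal X$. A union bound gives the tail estimate, and we take $\beta=\gamma\beta_0/2$. In the periodic case put $\mathcal X=1$ and use Lemma \ref{L7}(i). In both cases $A$ is $C\rho^{-\beta_0/2}$-flat in $Q_\rho$ for all dyadic $\rho\ge\mathcal X$.

We use that $\N(u,\rho)\le C\N(u,\rho')$ and $\osc(F,\rho)\le C\osc(F,\rho')$ for $\rho\le\rho'\le4\rho$. If $r\ge R/8$, then (i) follows from Lemma \ref{L2}, and (ii) holds with $\ell=\bar u_{B_R}(t)$. Otherwise apply Theorem \ref{T4} to the dyadic radii in $[2r,R/2]$. For these radii $\Gamma\le C$, $\max_j\delta_j^\gamma\le Cr^{-\beta}$, and
\[
\sum_j\osc(F,r_j)\le C\int_r^R\osc(F,s)\frac{ds}{s}.
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (i) and (ii)]
Fix $(x_0,t_0)\in Q_{1/2}$ and consider the cylinders $(x_0,t_0)+Q_r$ with $r=2^j\varepsilon\le\frac12$, $j\in\Z$.

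If $j\ge0$, the coefficient differs in this cylinder by at most $M_0r^\sigma$ from the periodic coefficient $A(x_0,x/\varepsilon,t)$. If $j<0$, it differs by at most $M_0(r+r/\varepsilon)^\sigma$ from $A(x_0,x_0/\varepsilon,t)$, for which $\D=0$. In each case extend the rescaled coefficient from $B_1$ to $\T$ by the comparison coefficient. Lemmas \ref{L5}(iii) and \ref{L7}(i) show that it is $\delta$-flat with
\[
\delta=C\big(r^\sigma+\min\{\varepsilon/r,(r/\varepsilon)^\sigma\}\big).
\]
The sum of $\delta^\gamma$ over all these radii is bounded independently of $\varepsilon$.

For (i), apply Theorem \ref{T4}(i) with $R=2^j\varepsilon\in(\frac14,\frac12]$. Then let $J\to\infty$ at the Lebesgue points of $|\nabla u|^2$. For (ii), use Theorem \ref{T4}(iii) instead, with $R=2^j\varepsilon\in(\rho/2,\rho]$ and $\rho=\min\{\frac12,M_1^{-1}\}$. Here $\N(u,R)\le2M_1/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (iii)]
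We use Shen's real variable method \cite{Sh} with a nonlocal tail, as in \cite{To}. Let $\mathcal M$ be the uncentered maximal operator over all translates of the cylinders $Q_r$. We need the following case of \cite[Theorem 3.1 and Section 5]{AM}. Let $f,g\ge0$ with $f\in L^1$. Suppose that on each cylinder $Q$ we have $f\le f_Q+h_Q$, where $f_Q,h_Q\ge0$ and
\[
\fint_Qf_Q\le C\inf_Q\mathcal Mg,\qquad\sup_Qh_Q\le C\inf_Q\mathcal Mf+C\inf_Q\mathcal Mg .
\]
Then $\|f\|_{L^a}\le C_a\|g\|_{L^a}$ for $1<a<\infty$.

Take $f=|\nabla u|^2$ and $g=|F|^2$. The hypotheses on $A$ are invariant under translations and scaling, with a change of $\varepsilon$. So it suffices to treat $Q=Q_1$. Write $u=u_1+u_2$, where $u_1$ has the source $F1_{Q_4}$. The energy estimate gives $\|\nabla u_1\|_{L^2(\R^{n+1})}\le C\|F\|_{L^2(Q_4)}$, so $f_Q=2|\nabla u_1|^2$ is admissible. Put
\[
\Theta^2=\inf_Q\mathcal Mf+\inf_Q\mathcal Mg,\qquad G=A\nabla u_2+F1_{Q_4^c}.
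\]
Then $\fint_{Q_\rho}(|\nabla u_2|^2+|G|^2)\le C\Theta^2$ for all $\rho\ge1$.

The pressure of $u_2$ is $\Delta^{-1}\dv\dv G=p'+p''$, where $p'$ comes from $G1_{B_4}$ and $p''$ from $G1_{B_4^c}$. We have $\|p'\|_{L^2(Q_3)}\le C\Theta$, and
\[
\|\nabla^2p''\|_{L^2(I_3;L^\infty(B_3))}\le C\sum_{k\ge3}4^{-k}\Big(\int_{I_3}\fint_{B_{2^k}}|G|^2\Big)^{1/2}\le C\sum_{k\ge3}2^{-k}\Theta .
\]
So $\tilde u=u_2+\int_0^t\nabla p''(0,t')\,dt'$ satisfies $\|\nabla\tilde u\|_{L^2(Q_3)}+\|\tilde u_t\|_{L^2H^{-1}(Q_3)}\le C\Theta$. It follows that $\N(u_2,2)=\N(\tilde u,2)\le C\Theta$. Since $u_2$ solves the homogeneous system in $Q_4$, part (i) gives $\|\nabla u_2\|_{L^\infty(Q_1)}\le C\Theta$. Thus $h_Q=2|\nabla u_2|^2$ is admissible, and the gradient estimate holds for $s>2$.

The case $s=2$ is the energy estimate. The case $s<2$ follows by duality, because $A(y,-t)^T$ satisfies the same hypotheses. Finally, $p=\Delta^{-1}\dv\dv(A\nabla u+F)$ is bounded by the Calder\'on--Zygmund theorem.
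\end{proof}

\section{A counterexample}

This section proves Theorem \ref{T3}. For a measurable $\varrho:\R\to[1,3]$, let $V(z,t)$ be the bounded solution of
\[
\varrho V_t=V_{zz}\quad(t>0),\qquad V(\cdot,0)=1/\varrho .
\]
In the variable $y=\int_0^z\varrho$ this is $V_t=(\varrho V_y)_y$. So $\frac13\le V\le1$, and Nash's H\"older estimate holds for $t>0$ with absolute constants. For $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{Vw}
\int\varrho V(t)\psi\,dz-\int\psi\,dz=\int_0^t\!\!\int V\psi''\,dz\,dt' .
\end{equation}

\begin{lemma}\label{L8}
For each $\epsilon>0$ there is $\eta>0$ with the following property. If $\bar\varrho\in[1,3]$ and $|\int_0^z(\varrho-\bar\varrho)|\le\eta r$ for $|z|\le r/\eta$, then $|V(z,t)-1/\bar\varrho|\le\epsilon$ for $|z|\le r$ and $r^2/2\le t\le r^2$.
\end{lemma}

\begin{proof}
By scaling let $r=1$. If the lemma fails, there is a sequence of counterexamples with $\eta\to0$. Along a subsequence, $\varrho$ converges weakly-$*$ to the limit $\bar\varrho_\infty$ of the constants $\bar\varrho$, and $V$ converges locally uniformly in $\{t>0\}$. By \eqref{Vw}, the limit of $V$ is a bounded solution of $\bar\varrho_\infty V_t=V_{zz}$ with initial value $1/\bar\varrho_\infty$. It is therefore this constant, which is a contradiction.
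\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1. The response to a sudden strain.} Let $\mu=1/\varrho$ and $U=\partial_z\int_0^tV\,dt'$. By \eqref{Vw}, $U_z=\varrho V-1$, and $U_t=V_z$. The inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$ gives $|U|\le C\sqrt t$. Define
\[
u^0(x,t)=\big(x_n+U(x_n,t)\big)\mathbf e_1+x_1\mathbf e_n\quad(t>0),\qquad u^0=0\quad(t\le0),
\]
where $\mathbf e_i$ are the coordinate vectors. This field is divergence free, and
\begin{equation}\label{stress}
\mu\,\partial_nu^0_1=V\qquad(t>0).
\end{equation}
Since $x_n\mathbf e_1+x_1\mathbf e_n=\nabla(x_1x_n)$, it solves \eqref{S} in $\R^{n+1}$ with $AM=\mu(x_n)M$ and $F=0$.

\emph{Step 2. The medium.} Let $\mathsf s$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. Let $\theta_k$, $k\ge1$, be independent and uniform on $\R/\Z$. Put
\[
\mathsf s_k(z)=\mathsf s(\theta_k+z/L_k),\qquad\varrho(z)=2+\sin\Big(\sum_{k\ge1}\frac{\mathsf s_k(z)}k\Big).
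\]
For each $z$ the series converges almost surely, since the signs are independent and symmetric. The numbers $1/L_k$ will be rationally independent. So the flow $\theta_k\mapsto\theta_k+z/L_k$ is ergodic, and $\varrho$ is stationary and ergodic.

Let $\eta_k$ be given by Lemma \ref{L8} for $\epsilon=k^{-2}$, and chosen nonincreasing. Put $c_k=\prod_{j<k}\cos(1/j)$, so that $\inf_kc_k>0$. Suppose $L_1,\dots,L_{k-1}$ have been chosen. By Weyl's theorem, the averages of $\exp(\mathrm i\sum_{j<k}\mathsf s_j/j)$ over long intervals converge to $c_k$, uniformly in the $\theta_j$. So we can choose $r_k\ge2r_{k-1}$, with $r_0=1$, such that
\[
\Big|\int_0^z\Big(\exp\Big(\mathrm i\sum_{j<k}\mathsf s_j/j\Big)-c_k\Big)\Big|\le\eta_kr_k\qquad\text{for }|z|\le r_k/\eta_k .
\]
Then choose $L_k\ge2^kr_k/\eta_k$, keeping the rational independence.

The probability that $\mathsf s_k$ is not constant on $\{|z|\le r_k/\eta_k\}$ is at most $4\cdot2^{-k}$. By the Borel--Cantelli lemma, almost surely there is $k_0$ such that, for $k\ge k_0$, all $\mathsf s_j$ with $j\ge k$ are constant on this interval. Put
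\[
Y_k=\sum_{j\ge k}\mathsf s_j(0)/j,\qquad\bar\varrho_k=2+c_k\sin Y_k.
\]
Lemma \ref{L8} gives, for $k\ge k_0$,
\begin{equation}\label{Vk}
|V(z,t)-1/\bar\varrho_k|\le k^{-2}\qquad\text{for }|z|\le r_k,\ r_k^2/2\le t\le r_k^2 .
\end{equation}
The addition formula for the sine gives $|\bar\varrho_k-\bar\varrho_{k+1}|=c_k\sin(1/k)\,|\cos Y_{k+1}|$. Since $Y_k\to0$,
\begin{equation}\label{var}
\sum_k\big|1/\bar\varrho_k-1/\bar\varrho_{k-1}\big|=\infty\qquad\text{almost surely.}
\end{equation}

\emph{Step 3. The solutions.} Given $r$, increase $k_0$ so that $r_{k_0}\ge2r$. For $J>k_0$, let $b_{k_0}=b_{J+1}=0$, and let $b_k$ be the sign of $1/\bar\varrho_k-1/\bar\varrho_{k-1}$ for $k_0<k\le J$. Put $R_J=r_J$ and
\[
u_J(x,t)=\sum_{k=k_0}^J(b_k-b_{k+1})\,u^0(x,t+r_k^2).
\]
At each time the coefficients of the linear part telescope to a number in $[-1,1]$. Hence $|u_J|\le C|x|+C\sum_{k\le J}r_k\le CR_J$ in $Q_{R_J}$, and $\N(u_J,R_J)\le C$.

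On the other hand, \eqref{stress}, \eqref{Vk} and summation by parts give, in $Q_r$,
\[
\mu\,\partial_n(u_J)_1=\sum_{k=k_0}^J(b_k-b_{k+1})V(x_n,t+r_k^2)\ge\sum_{k=k_0+1}^J\Big|\frac1{\bar\varrho_k}-\frac1{\bar\varrho_{k-1}}\Big|-2\sum_{k\ge1}\frac1{k^2}.
\]
By \eqref{var}, the right side tends to infinity with $J$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ag} A. Agresti, On the absence of blow-up in the 3D Navier--Stokes equations with transport noise, arXiv:2607.15140.
\bibitem{ABM} S. Armstrong, A. Bordas, J.-C. Mourrat, Quantitative stochastic homogenization and regularity theory of parabolic equations, Anal. PDE 11 (2018).
\bibitem{AS} S. Armstrong, C. Smart, Quantitative stochastic homogenization of convex integral functionals, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{AM} P. Auscher, J. M. Martell, Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I, Adv. Math. 212 (2007).
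\bibitem{AL} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987).
\bibitem{BCF} P. Bella, A. Chiarini, B. Fehrman, A Liouville theorem for stationary and ergodic ensembles of parabolic systems, Probab. Theory Related Fields 173 (2019).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, Concentration inequalities using the entropy method, Ann. Probab. 31 (2003).
\bibitem{CN} J. Conlon, A. Naddaf, On homogenization of elliptic equations with random coefficients, Electron. J. Probab. 5 (2000).
\bibitem{DP} H. Dong, T. Phan, Mixed-norm $L_p$-estimates for non-stationary Stokes systems with singular VMO coefficients and applications, J. Differential Equations 276 (2021).
\bibitem{DLW} R. Dong, D. Li, L. Wang, Interior second order H\"older regularity for Stokes systems, arXiv:2401.09841.
\bibitem{DG} M. Duerinckx, A. Gloria, Quantitative homogenization theory for random suspensions in steady Stokes flow, J. \'Ec. polytech. Math. 9 (2022).
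\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.
\bibitem{GS1} J. Geng, Z. Shen, Uniform regularity estimates in parabolic homogenization, Indiana Univ. Math. J. 64 (2015).
\bibitem{GS2} J. Geng, Z. Shen, Homogenization of parabolic equations with non-self-similar scales, Arch. Ration. Mech. Anal. 236 (2020).
\bibitem{GNO} A. Gloria, S. Neukamm, F. Otto, A regularity theory for random elliptic operators, Milan J. Math. 88 (2020).
\bibitem{GuS} S. Gu, Z. Shen, Homogenization of Stokes systems and uniform regularity estimates, SIAM J. Math. Anal. 47 (2015).
\bibitem{Jin} B. J. Jin, On the Caccioppoli inequality of the unsteady Stokes system, Int. J. Numer. Anal. Model. Ser. B 4 (2013).
\bibitem{Ka} K. Kang, Unbounded normal derivative for the Stokes system near boundary, Math. Ann. 331 (2005).
\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963).
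\bibitem{MT} F. Murat, L. Tartar, H-convergence, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
\bibitem{NS} A. Naddaf, T. Spencer, Estimates on the variance of some homogenization problems, preprint, 1998.
\bibitem{Se} J. Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, Arch. Ration. Mech. Anal. 9 (1962).
\bibitem{Sh} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005).
\bibitem{Si} L. Signing, On the non-stationary Navier--Stokes type flows and reiterated homogenization, arXiv:2605.22408.
\bibitem{To} P. Tolksdorf, A non-local approach to the generalized Stokes operator with bounded measurable coefficients, Calc. Var. Partial Differential Equations 63 (2024).
\bibitem{Wa} B. Wang, Quantitative homogenization and uniform Lipschitz estimates for Lam\'e--Stokes systems, arXiv:2606.05098.
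\bibitem{Wo} J. Wolf, On the local pressure of the Navier--Stokes equations and related systems, Adv. Differential Equations 22 (2017).
\end{thebibliography}

\end{document}
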